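\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\clim}{c_{\s;\mathrm{lim}}}
\newcommand{\tU}{\widetilde U}

\title{Stability for All Time and Limiting Speed of Fronts\\
in Reaction-Diffusion Equations\\ Forced by Translation Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
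\maketitle

\begin{abstract}
We consider reaction-diffusion equations on $\R$ with small multiplicative noise that is
translation invariant. Spectrally stable waves in such equations are known to persist for
times that are exponential in $\s^{-2}$, where $\s$ is the noise strength. We remove the time
horizon for moving fronts in scalar equations and in cooperative systems. The probability of
a deviation of size $\eta$ from the wave is at most $Ke^{-\kappa\eta^2/\s^2}$, uniformly in
time. The shape of the front converges in law to a unique invariant measure, from every
initial front between the rest states. Its position has an almost sure speed and obeys a
central limit theorem. The speed has an asymptotic expansion in even powers of $\s$. An
example shows that spectral stability alone does not give these conclusions.
\end{abstract}

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$, for a fixed small $\s>0$, of fronts in
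the system
\begin{equation}\label{spde}
dU=\big[\rho\,\partial_{xx}U+f(U)+\s^2h(U)\big]dt+\s g(U)\,dW^Q_t,\qquad x\in\R .
\end{equation}
The noise has covariance $\delta(t-t')q(x-x')$, and $h$ allows for an It\^o--Stratonovich
correction. For $\s=0$ there is a spectrally stable wave $\Phi_0(x-c_0t)$, and $g$ vanishes
at its limits.

Hamster and Hupkes \cite{HH} proved that $U$ stays near the translates of the wave for times
of order $\s^{-2}$. Their simulations indicated that the mean shape and speed converge. They
introduced these limits formally, left their rigorous definition open, and suggested that an
invariant measure might lie behind them \cite[\S2.2, Step 8]{HH}. We prove this for fronts
with $c_0\ne0$ in scalar equations and cooperative systems.

\paragraph{Example I: The Nagumo equation}
The basic case is
\begin{equation}\label{nagumo}
dU=\big[\partial_{xx}U+U(1-U)(U-\alpha)\big]dt+\s U(1-U)\,dW^Q_t,
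\end{equation}
with It\^o or Stratonovich noise. For $\alpha<\frac12$ the state $1$ invades the state $0$. A
rare fluctuation can create a droplet of the state $1$ far ahead of the front. The droplet
grows, and every local method of phase tracking fails. We show that the front recovers, and
that it does so fast enough for the process to be ergodic. This covers all
$\alpha\in(0,1)$ with $\alpha\neq\frac12$.

\paragraph{Example II: A front that does not recover}
Recovery is not a consequence of spectral stability. We give a three-component front with
$c_0\neq0$ that satisfies every hypothesis of \cite{HH}, while for each $\s>0$ the distance
from the solution to the wave tends to infinity almost surely.

\paragraph{Previous results}
The time scale of \cite{HH} was extended to one exponential in $\s^{-1}$ in \cite{HHexp}.
MacLaurin \cite{Mac} and van Winden \cite{vW} reached times exponential in $\s^{-2}$ for
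general classes of patterns; see also \cite{AM,BH}. The closest result on the speed is due to
van den Bosch, Hamster and Hupkes \cite{BHH}. They expand expectations at a finite,
exponentially large time, conditioned on the event that the wave has stayed stable. None of
these results describes the solution after it first leaves a neighbourhood of the wave.

Results for infinite time are known in other settings. Shen \cite{Shen} constructed random
bistable waves in media that are random in time only. For space-time white noise with the
coefficient $\sqrt{U(1-U)}$, stationary fronts or almost sure speeds were obtained in
\cite{MS,MMR}. There the interface is compact, which is not the case for \eqref{nagumo}. The
small-noise fluctuations of such fronts on the time scale $\s^{-2}$ were recently found in
\cite{EFHP}.

\paragraph{Stability}
Our main tool is a Lyapunov function for the width of the front. The width itself does not
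decrease while the gap behind a droplet is closing. We therefore subtract a fraction of the
length of the longest block of the invading state inside the front. The resulting quantity
has a negative drift over a fixed time step. The deterministic input consists of the barriers
of Fife and McLeod \cite{FM} and the squeezing technique of Chen \cite{Chen}. We combine the
Lyapunov function with a contraction near the wave, following the idea of the weak Harris
theorem of Hairer, Mattingly and Scheutzow \cite{HMS}. No non-degeneracy of the noise is
needed.

\paragraph{Expansions in $\s$}
Our convergence rates are uniform in $\s$, so the limiting speed can be read off at times of
order $|\ln\s|$. This gives an expansion to all orders, without conditioning. The quadratic
coefficient is the one predicted in \cite{HH}. The cubic coefficient, for which
\cite[\S3]{HH} reports a small non-zero numerical estimate, vanishes.

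\paragraph{Outlook}
We do not settle the balanced case $c_0=0$. Gaps then do not close at a positive
deterministic speed, and the problem resembles interface tightness for voter models
\cite{CD}. Pulses, such as those of the FitzHugh--Nagumo system, are not covered either. Our
initial conditions lie between the two rest states, and we measure perturbations in $L^2$
only.

\paragraph{Organization}
The results are stated in \S\ref{sec:res} and the examples are treated in \S\ref{sec:ex}.
After the deterministic preparations in \S\ref{sec:det}, we build the Lyapunov function in
\S\ref{sec:width}. The three theorems are proved in \S\ref{sec:stb}--\S\ref{sec:exp}.
Appendix \ref{app} contains the estimates on finite time intervals.

\section{Main results}\label{sec:res}

\subsection{Setup}

Write $I=[0,1]^n$ and $\one=(1,\dots,1)$. Inequalities between vectors are componentwise, and
a scalar $a$ in such an inequality stands for $a\one$. We use $\|\cdot\|$ and
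$\ip{\cdot,\cdot}$ for the norm and inner product of $L^2$, and put
$T_\gamma U=U(\cdot-\gamma)$.

\paragraph{Noise process}
The condition on the covariance is the one used in \cite{HH}.
\begin{itemize}
\item[(Hq)] We have $q\in H^1\cap L^1(\R,\R^{m\times m})$ and $q(-x)=q(x)=q(x)^T$. The Fourier
transform of $q$ is non-negative definite.
\end{itemize}
Put $Qv=q*v$ and $\phi_k=Q^{1/2}e_k$, for an orthonormal basis $(e_k)$ of $L^2(\R,\R^m)$. Then
$W^Q=\sum_k\phi_kW^k$ with independent Brownian motions $W^k$. Since $Q^{1/2}$ is convolution
with an $L^2$ kernel \cite[App.~A]{HH}, we have
\begin{equation}\label{cov}
\textstyle\sum_k\phi_k(x)\phi_k(x')^T=q(x-x').
\end{equation}
Translating the increments of $W^Q$ by a predictable amount gives another $Q$-Wiener process
\cite[\S5.4]{HH}.

\paragraph{Nonlinearities}
\begin{itemize}
\item[(HEq)] We have $f,h\in C^2(I,\R^n)$, $g\in C^1(I,\R^{n\times m})$ and $f(0)=f(\one)=0$.
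If $u_i\in\{0,1\}$, then $h_i(u)=0$ and $g_{ij}(u)=0$ for all $j$.
\item[(HCo)] The matrix $\rho$ is diagonal with positive entries. We have
$\partial_jf_i\ge0$ on $I$ for $i\ne j$, and $Df(u)$ is irreducible for $u\in(0,1)^n$.
\end{itemize}

\paragraph{Travelling wave}
\begin{itemize}
\item[(HTw)] There is a solution of $\rho\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$ with $\Phi_0'<0$ that
tends exponentially to $\one$ at $-\infty$ and to $0$ at $+\infty$. The operator
$\cL=\rho\,\partial_{xx}+c_0\partial_x+Df(\Phi_0)$ on $L^2$ has an algebraically simple
eigenvalue $0$, and no other spectrum in $\{\operatorname{Re}z\ge-2\beta\}$ for some $\beta>0$.
\item[(HSp)] We have $c_0\ne0$.
\end{itemize}
Let $S(t)=e^{t\cL}$, and let $\psi$ satisfy $\cL^*\psi=0$ and $\ip{\Phi_0',\psi}=1$. By standard
spectral theory \cite{KP}, the eigenvalues of $Df(0)$ and $Df(\one)$ have negative real part,
and
\begin{equation}\label{gap}
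\|S(t)v-\ip{v,\psi}\Phi_0'\|\le Ce^{-\beta t}\|v\| .
\end{equation}
For $n=1$, Sturm--Liouville theory shows that a spectrally stable wave is a monotone front.
After an affine change of $U$, the hypotheses of \cite{HH} therefore imply all of ours except
(HSp).

\paragraph{Phase}
Equation \eqref{spde} is well-posed on
\[
\cU=\{U\in\Phi_0+L^2:\ U(x)\in I\text{ for almost all }x\};
\]
see Appendix \ref{app}. We need a phase that is defined on all of $\cU$. With
$\chi(u)=3u_1^2-2u_1^3$, put
\[
\Gamma(U)=\int_\R\big[\chi(U(x))-1_{x<0}\big]dx .
\]
The integral converges, and $\Gamma(T_\gamma U)=\Gamma(U)+\gamma$. We translate $\Phi_0$ so that
$\Gamma(\Phi_0)=0$, and define
\[
\Gamma(t)=\Gamma(U(t)),\qquad V(t)=U(\cdot+\Gamma(t),t)-\Phi_0 .
\]
By translation invariance, $V$ is a Markov process on the closed subset
$\cU_0=\{V:\Phi_0+V\in\cU,\ \Gamma(\Phi_0+V)=0\}$ of $L^2$.

\subsection{Stability and the limiting wave}

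The five hypotheses above are assumed in the three theorems below. Initial conditions are
deterministic.

\begin{thm}\label{thm:stb}
There are $K,\kappa,\delta_\s,\delta_\eta>0$ with the following property. Let
$0<\s\le\delta_\s$, $0<\eta\le\delta_\eta$ and $U(0)\in\cU$ with $\|V(0)\|\le\eta/K$. Then for
every $t\ge0$ and $T\ge1$,
\[
\Pb\Big(\sup_{t\le s\le t+T}\|V(s)\|>\eta\Big)\le KTe^{-\kappa\eta^2/\s^2}.
\]
\end{thm}

For $t=0$ this is metastability on the time scale of \cite{Mac,vW}. The new point is that the
bound does not depend on $t$.

\begin{thm}\label{thm:lim}
For $0<\s\le\delta_\s$, the process $V$ has exactly one invariant probability measure $\mu_\s$
on $\cU_0$, and $\int\|V\|^2d\mu_\s\le K\s^2$. There are constants $\clim\in\R$ and
$\Sigma_\s\ge0$ such that, for every $U(0)\in\cU$ and as $t\to\infty$,
\begin{itemize}
\item[(i)] $V(t)$ converges in law to $\mu_\s$;
\item[(ii)] $\Gamma(t)/t\to\clim$ almost surely;
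\item[(iii)] $(\Gamma(t)-\clim t)/\sqrt t$ converges in law to $\mathcal N(0,\Sigma_\s^2)$.
\end{itemize}
\end{thm}

In particular, the limiting profile $\Phi_0+\int V\,d\mu_\s$ is well-defined.

\subsection{Explicit expansions}

Write $g_0=g(\Phi_0)$ and
\[
a_k=\ip{g_0\phi_k,\psi},\qquad J_k=g_0\phi_k-a_k\Phi_0',\qquad
A=\textstyle\sum_ka_k^2=\ip{Qg_0^T\psi,g_0^T\psi}.
\]

\begin{thm}\label{thm:exp}
Suppose also that $f,g,h$ are $C^\infty$. There are numbers $c^{(2)},c^{(4)},\dots$ such that,
for every $N$,
\[
\clim=c_0+\sum_{i=1}^Nc^{(2i)}\s^{2i}+O(\s^{2N+2})\qquad\text{as }\s\to0 .
\]
The first of them is
\begin{equation}\label{c2}
\begin{split}
c^{(2)}={}&-\tfrac12A\ip{\Phi_0'',\psi}-\ip{g_0Qg_0^T\psi,\psi'}-\ip{h(\Phi_0),\psi}\\
&-\tfrac12\sum_k\int_0^\infty\big\langle D^2f(\Phi_0)[S(s)J_k,S(s)J_k],\psi\big\rangle\,ds .
\end{split}
\end{equation}
\end{thm}

The two lines of \eqref{c2} are the instantaneous correction $c_{0;2}$ and the orbital drift
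$c^{\mathrm{od}}_{0;2}$ of \cite{HH}.

\section{Examples}\label{sec:ex}

\subsection{Example I: The Nagumo equation}

For \eqref{nagumo} we have $c_0=\sqrt2(\frac12-\alpha)$, and (HTw) is classical \cite{KP}. The
Stratonovich correction $h=\frac12q(0)g'g$ vanishes at $0$ and $1$. All three theorems thus
apply in both interpretations when $\alpha\ne\frac12$.

A two-component example is Lotka--Volterra competition in cooperative form,
\[
f(u)=\big(u_1(1-u_1-a(1-u_2)),\ r(1-u_2)(bu_1-u_2)\big),\qquad a,b>1,\quad r>0,
\]
with $g=\operatorname{diag}\big(u_i(1-u_i)\big)$. Its monotone front is spectrally stable
\cite{KF}, so the theorems apply whenever its speed is non-zero.

\subsection{Example II: A front that does not recover}

Let $f_{\mathrm{cub}}(u)=u(1-u)(u-\frac14)$, with Nagumo front $(\Phi_0,c_0)$, and let
$q(x)=e^{-x^2}$. Choose a smooth non-decreasing $k$ with $k=0$ on $(-\infty,\frac12]$ and $k=4$
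on $[1,\infty)$. Consider
\begin{equation}\label{counter}
\begin{split}
du&=[u_{xx}+f_{\mathrm{cub}}(u)]\,dt,\\
dz&=[z_{xx}-z]\,dt+\s\sin(\pi u)\,dW^Q_t,\\
dw&=[w_{xx}+f_{\mathrm{cub}}(w)+k(z)]\,dt .
\end{split}
\end{equation}
The linearisation at the front $(\Phi_0,0,0)$ is diagonal, so this front is spectrally stable.
The other hypotheses of \cite[\S2.1]{HH} are immediate, and $c_0>0$.

\begin{prop}
For every $\s>0$, the solution of \eqref{counter} that starts at $(\Phi_0,0,0)$ satisfies
$\|w(t)\|\to\infty$ almost surely.
\end{prop}

\begin{proof}
We have $u=T_{c_0t}\Phi_0$, so $z$ is a continuous Gaussian field with
$\sup_t\E\|z(t)\|^2<\infty$. Fix a large $\ell\ge1$ and put
$B_j=[2j+1,2j+2]\times[2jc_0-\ell,2jc_0+\ell]$. On $B_j$, write $z=z_j^-+z_j^+$, where $z_j^-$ is
the contribution of the noise before time $2j$. Then $|z_j^-|\le\|z(2j)\|$. The field $z_j^+$ is
independent of the past at time $2j$, and up to translation its law does not depend on $j$.

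Adding a drift $NQ\varphi$ to $W^Q$, with $0\le\varphi\in L^2$ and $\varphi\ne0$, adds to $z_0^+$
$N$ times a continuous function that is positive on $B_0$. By the Cameron--Martin theorem,
$\Pb(z_0^+\ge M+1\text{ on }B_0)>0$ for every $M$. Fatou's lemma gives
$\liminf_j\|z(2j)\|<\infty$ almost surely. By the conditional Borel--Cantelli lemma, there is
almost surely a $j$ with $z\ge1$ on $B_j$.

We always have $w\ge0$. On this box, $(t-2j-1)\big(1-(x-2jc_0)^2/\ell^2\big)$ is a subsolution
for $w$, because $1+2/\ell^2\le4+\min_{[0,1]}f_{\mathrm{cub}}$. Hence $w(2j+2)\ge\frac34$ on an
interval of length $\ell$. For large $\ell$, the Nagumo solution that starts from $\frac34$
times the indicator of such an interval tends to $1$ locally uniformly \cite[Thm.~3.2]{FM}.
Since $k\ge0$, it lies below $w$.
\end{proof}

\section{Deterministic spreading}\label{sec:det}

From now on we write $(\Phi,c)=(\Phi_0,c_0)$. The substitution $U(x)\mapsto\one-U(-x)$ preserves
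the hypotheses and changes the signs of $c$ and $\Gamma$. We may therefore assume $c>0$. The
constants $C,\kappa>0$ may change from line to line. They never depend on $\s$ or on the
initial condition.

In this section $u$ solves $u_t=\rho u_{xx}+f(u)$ with values in $I$, and $\bar u=\one-u$. By
(HCo), this equation has a comparison principle. Let $G_t$ be the heat kernel for the largest
$\rho_i$. It dominates the other heat kernels up to a constant, so any two solutions satisfy
\begin{equation}\label{gauss}
|u(t)-\tilde u(t)|\le Ce^{Ct}\,G_t*|u(0)-\tilde u(0)| .
\end{equation}
We use two facts about a stable matrix $M$ with non-negative off-diagonal entries
\cite[Ch.~6]{BP}. There is a vector $p>0$ with $Mp<0$, and there is a positive diagonal matrix
$\Theta$ with $\Theta M+M^T\Theta$ negative definite.

A \emph{$\lambda$-weight} is a function $\omega>0$ for which $\ln\omega$ is $\lambda$-Lipschitz.
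We write $\|z\|_\omega^2=\int|z|^2\omega$. Estimates in these norms are justified by first
using the integrable weights $\min\{\omega,Ne^{-\lambda|x|}\}$ and then letting $N\to\infty$.

\begin{lem}\label{lem:energy}
There are $\delta\in(0,\frac12)$ and $\beta_0>0$ such that, for all small $\lambda$, every
$\lambda$-weight $\omega$ and $z\in\{u,\bar u\}$,
\[
\|z(t)\|_\omega^2\le Ce^{-\beta_0t}\|z(0)\|^2_\omega
+C\int_0^te^{-\beta_0(t-s)}\int_{\{z(s)\not\le\delta\}}\omega\,dx\,ds .
\]
\end{lem}

\begin{proof}
Take $z=u$ and the matrix $\Theta$ for $Df(0)$. For small $\delta$ and $\beta_0$,
\[
u\cdot\Theta f(u)\le-\beta_0\,u\cdot\Theta u+C\,1_{u\not\le\delta}.
\]
Integration by parts gives
$2\int\omega\,u\cdot\Theta\rho u_{xx}\le\frac12\lambda^2\max_i\rho_i\int\omega\,u\cdot\Theta u$. Now
apply Gronwall's inequality to $\int\omega\,u\cdot\Theta u$. For $\bar u$, use $Df(\one)$.
\end{proof}

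We fix such $\delta$, $\beta_0$ and $\lambda\le1$, with $4\lambda c\le\beta_0$ and
$\int|\Phi|^2e^{\lambda x}+\int|\one-\Phi|^2e^{-\lambda x}<\infty$. The next two lemmas are
versions of the arguments in \cite{FM} and \cite{Chen}.

\begin{lem}\label{lem:bar}
There are $\e_0,\beta_1>0$ and $K_0\ge1$ such that, for $0\le\e\le\e_0$,
\begin{align*}
u(0)\le\Phi+\e&\ \Longrightarrow\ u(t)\le T_{ct+K_0\e}\Phi+K_0\e e^{-\beta_1t},\\
u(0)\ge\Phi-\e&\ \Longrightarrow\ u(t)\ge T_{ct-K_0\e}\Phi-K_0\e e^{-\beta_1t}.
\end{align*}
\end{lem}

\begin{proof}
Choose a smooth $p:\R\to[1,\infty)^n$ that is constant on each side of $[-1,1]$, with
$Df(\one)p(-1)<0$ and $Df(0)p(1)<0$. Put $\e_t=\e e^{-\beta_1t}$ and
\[
u^+=\min\{\one,\Phi(\xi)+\e_tp(\xi)\},\qquad \xi=x-ct-K'(\e-\e_t).
\]
Let $M$ be the average of $Df$ over the segment from $\Phi(\xi)$ to $u^+$. Where $u_i^+<1$,
(HCo) gives $f_i(u^+)-f_i(\Phi)\le\e_t(Mp)_i$. At such points,
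\[
\partial_tu_i^+-\rho_i\partial_{xx}u^+_i-f_i(u^+)\ge
\e_t\big[K'\beta_1|\Phi_i'|-\beta_1p_i-(c+K'\beta_1\e_t)p_i'-\rho_ip_i''-(Mp)_i\big].
\]
For large $|\xi|$ and small $\e$ and $\beta_1$, we have $p'=p''=0$ and $Mp\le-\beta_1p$, so the
bracket is non-negative. On the remaining compact set of $\xi$, it is non-negative if $K'$ is
large and $K'\beta_1\e_0\le1$. Hence $u\le u^+$. The lower bound is symmetric, as the sign of
$c$ was not used.
\end{proof}

\begin{lem}\label{lem:sq}
Let $\e>0$. There is $s\in(0,1)$ such that, for every small $\e'>0$ and a suitable
$t_1\ge\max\{2,2/c\}$, the inequality $u(0)\le\Phi+\e'$ implies
\[
\text{\rm(A)}\ \ |u(1)-T_c\Phi|\le\e\text{ on }[-1/\e,1/\e]
\qquad\text{or}\qquad
\text{\rm(B)}\ \ u(t_1)\le T_{ct_1-s}\Phi+\e' .
\]
\end{lem}

\begin{proof}
Choose $\Lambda$ with $|\Phi'(\xi)|\le1/(4K_0)$ for $|\xi|\ge\Lambda-1$. We claim that there is
$a>0$ such that, for all small $\e'$, failure of (A) implies $u(2)\le T_{2c}\Phi-a$ for
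$|x-2c|\le\Lambda$.

If not, interior parabolic estimates and Lemma \ref{lem:bar} give a limiting solution on
$(0,2]\times\R$ for which $z=T_{ct}\Phi-u\ge0$, $z(1)\not\equiv0$, and some component of $z(2)$
has a zero. We have $z_t=\rho z_{xx}+Mz$, where $M(t,x)$ is irreducible with non-negative
off-diagonal entries. Let $J$ be the set of $i$ for which $z_i(2)$ has a zero. The strong
maximum principle gives $z_i\equiv0$ for $i\in J$. Then $M_{ij}=0$ at $t=2$ for $i\in J$ and
$j\notin J$. So $J$ contains all indices and $z\equiv0$, a contradiction.

Take $s\le\min\{\frac12,K_0\e_0\}$ with $2s\|\Phi'\|_\infty\le a$. Lemma \ref{lem:bar} gives
$u(2)\le T_{2c}\Phi+C\e'$ everywhere. Together with the claim and the choice of $\Lambda$, this
yields $u(2)\le T_{2c-2s}\Phi+s/K_0$ for small $\e'$. Lemma \ref{lem:bar} now gives
$u(t)\le T_{ct-s}\Phi+se^{-\beta_1(t-2)}$, and (B) follows for large $t_1$.
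\end{proof}

\begin{prop}\label{prp:spread}
There are $\delta_1\in(0,\delta)$, $c_*\in(0,c)$ and $\ell_0,C_0>0$ such that the following
hold for all $t\ge0$.
\begin{itemize}
\item[(i)] If $u(0)\le\delta_1$ on $[0,\infty)$, then $u(t)\le\delta$ on $[ct+C_0,\infty)$.
\item[(ii)] If $\bar u(0)\le\delta_1$ on $(-\infty,0]$, then $\bar u(t)\le\delta$ on
$(-\infty,ct-C_0]$.
\item[(iii)] If $\bar u(0)\le\delta_1$ on $[-\ell,\ell]$ with $\ell\ge\ell_0$, then
$\bar u(t)\le\delta$ for $|x|\le\ell+\frac78ct-C_0$.
\item[(iv)] Let $u(0)\le\delta_1$ on $[0,\infty)$ and $\theta>0$. Either $u(t)\le\delta$ on
$[ct-c_*\min\{t,\theta\}+C_0,\infty)$ for all $t$, or there are $t_*\le\theta$ and $x_*\ge-C_0$
with $\bar u(t_*)\le\delta_1$ on $[x_*-\ell_0,x_*+\ell_0]$.
\item[(v)] Let $W,\e>0$. If $\bar u(0)\le\delta_1$ on $(-\infty,0]$ and $u(0)\le\delta_1$ on
$[W,\infty)$, then there is $|\gamma|\le W+C_0$ with $\|u(t)-T_{ct+\gamma}\Phi\|_\infty\le\e$ for
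$t\ge t(W,\e)$. The time $t(W,\e)$ does not depend on $u$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\delta_1=\min\{\e_0,\delta/(4K_0)\}$. Under the hypotheses of (i) and (ii) respectively,
Lemma \ref{lem:bar} gives, for some constant $C_1$,
\begin{equation}\label{bars}
u(t)\le T_{ct+C_1}\Phi+K_0\delta_1e^{-\beta_1t},\qquad
u(t)\ge T_{ct-C_1}\Phi-K_0\delta_1e^{-\beta_1t}.
\end{equation}
This proves (i) and (ii).

(iii) Let $\tilde u(0)$ equal $u(0)$ on $[-\ell,\infty)$ and $\one$ elsewhere. By \eqref{bars},
there is a fixed $t_2$ with $\one-\tilde u(t_2)\le\delta_1/2$ for $x\le\ell+\frac78ct_2$. Also
$\one-\tilde u(t)\le\delta/2$ for $x\le\ell-C$ and all $t$. By \eqref{gauss},
$|u-\tilde u|\le\delta_1/2$ for $x\ge0$ and $t\le t_2$, provided that $\ell_0$ is large.
Reflection in $x$ handles $x\le0$. Thus the hypothesis holds again at time $t_2$, with $\ell$
increased by $\frac78ct_2$, and $\bar u\le\delta$ for $|x|\le\ell-C$ in the meantime. Now iterate.

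(iv) Use Lemma \ref{lem:sq} with $\e$ so small that (A) implies $\bar u(1)\le\delta_1$ on
$[-1/\e,-1/\e+2\ell_0]$, and with $\e'\le\delta_1$. Choose $t_0$ with
$K_0\delta_1e^{-\beta_1t_0}\le\e'$, and put $s_j=t_0+jt_1$. As long as (B) keeps occurring,
\begin{equation}\label{iter}
u(s_j)\le T_{cs_j+C_1-js}\Phi+\e' .
\end{equation}
The shift here is non-negative, since $s\le ct_1/2$. If (A) first occurs at a step with
$s_j+1\le\theta$, the second alternative holds. Otherwise \eqref{iter} holds for all $j$ with
$s_j\le\theta$. Lemma \ref{lem:bar}, applied from the last such $s_j\le t$, gives the first
alternative with $c_*=s/t_1$. If there is no such $s_j$, use (i).

(v) Run the same iteration with a small $\e_2\le\frac18$ in place of $\e$ and with
$\e'\le\e_2$. Now \eqref{iter} holds with $C_1$ replaced by $W+C_1$. It contradicts the lower
bound in \eqref{bars} once $\gamma=W+C_1-js<-C_0$. So (A) occurs for some $j\le C(W,\e_2)$, with
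$|\gamma|\le W+C_0$. At $t=s_j+1$, the solution is then $\e_2$-close to $T_{ct+\gamma}\Phi$ for
$|x-cs_j-\gamma|\le1/\e_2$. Outside this interval, the two barriers \eqref{bars}, with the
upper one shifted by $W$, show that the difference is $o(1)$ as $\e_2\to0$. Lemma \ref{lem:bar}
preserves this closeness at later times, up to a constant factor.
\end{proof}

\section{The width of the front}\label{sec:width}

Write $\cD(U)=\min_\gamma\|U-T_\gamma\Phi\|$. For $X\in(0,\infty]$ and $y\in\R$, introduce the
$\lambda$-weights
\[
\omega_X^+=e^{\lambda\min\{x,X\}},\qquad\omega_X^-=e^{-\lambda\max\{x,-X\}},\qquad
\omega_y=e^{-\lambda|x-y|}.
\]
For $U\in\cU$, define $R=R_X(U)$, $L=L_X(U)$ and $b_y=b_y(U)$ by
\[
e^{\lambda R}=\|U\|^2_{\omega_X^+},\qquad e^{-\lambda L}=\|\one-U\|^2_{\omega_X^-},\qquad
e^{-\lambda b_y}=\|\one-U\|_{\omega_y}^2 .
\]
One should think of $R$ and $L$ as the right and left ends of the front, and of $b_y$ as the
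radius of the block around $y$ on which $U\approx\one$. Note that $b_y$ is $1$-Lipschitz in
$y$. The cut-off $X$ is only needed for initial conditions without exponential tails. For
$X<\infty$ we put
\[
A_X(U)=e^{\lambda(R-X)}+e^{-\lambda(L+X)} .
\]
By dominated convergence, $A_X(U)\to0$ as $X\to\infty$ for every $U\in\cU$.

Fix a large $X_0$. The pair $(U,X)$ is \emph{admissible} if $X<\infty$ and
$A_X(U)\le e^{-\lambda X_0}$, or if $X=\infty$ and $R$ and $L$ are finite. In both cases
$R\le X-X_0$ and $L\ge-X+X_0$. With $\vartheta=\min\{\frac13,c_*/c\}$, define
\[
w=R-L,\qquad B=\max\Big\{0,\sup_{y\ge L}b_y\Big\},\qquad P=w-\vartheta B,\qquad
\cV_X(U)=e^{\lambda P/3}.
\]
The Lipschitz property of $b_y$ shows that, for every $y\in\R$,
\begin{equation}\label{Fy}
P\le R-L,\qquad P\le F_y(R,L,b_y):=R-L-\vartheta\big(b_y-(L-y)_+\big).
\end{equation}
The function $F_y$ is increasing in its first argument, decreasing in the other two, and
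$1$-Lipschitz in each.

Let $(U,X)$ be admissible. Every unit interval in $[R+X_0,\infty)$ has $\int|U|^2<\frac14$, and
hence $\int|\one-U|^2>\frac14$. Every unit interval in $(-\infty,L-X_0]$ has
$\int|\one-U|^2<\frac14$. It follows that $w\ge-C$ and $b_y\le(R-y)_++C$, so $B\le w+C$. Also
$\int_R^\infty|U|^2\le1$ and $\int_{-\infty}^L|\one-U|^2\le1$. Therefore
\begin{equation}\label{PW}
-C\le w,\qquad \tfrac12w-C\le P\le w,\qquad \cD(U)^2\le C(1+w_+).
\end{equation}
In particular, $\cV_X(U)\ge1/C$ and $\cD(U)^p\le C_p\cV_X(U)^{1/8}$ for every $p$.

Let $u$ be the deterministic solution with $u(0)=U$. For $z\in\{u,\bar u\}$ and any
$\lambda$-weight, \eqref{gauss} gives $\|z(1)\|_\omega\le C\|z(0)\|_\omega$ and
$|z(1,x)|^2\le C\omega(x)^{-1}\|z(0)\|_\omega^2$. So we can choose $X_0$ such that, for
admissible pairs,
\begin{equation}\label{hard}
\begin{split}
&u(1)\le\delta_1\ \text{ on }[R+X_0,\infty),\\
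&\bar u(1)\le\delta_1\ \text{ on }(-\infty,L-X_0]\ \text{ and on }\{|x-y|\le b_y-X_0\}.
\end{split}
\end{equation}

\begin{lem}\label{lem:edges}
Let $(U,X)$ be admissible, $t\ge2$ and $X'=X+2ct$. With $C$ independent of $t$ and $X$:
\begin{itemize}
\item[(a)] $R_{X'}(u(t))\le R+ct+C$.
\item[(b)] If $\bar u(1)\le\delta_1$ on $(-\infty,H]$, then
$L_{X'}(u(t))\ge\min\{L+2ct,H+ct\}-C$. In particular, $L_{X'}(u(t))\ge L+ct-C$.
\item[(c)] If $b_y\ge\ell_0+X_0$, then $b_y(u(t))\ge b_y+\frac78ct-C$.
\item[(d)] Either $R_{X'}(u(t))\le R+ct-\frac12c_*t+C$, or there is $y\ge R-C$ with
$b_y(u(t))\ge\frac7{16}ct-C$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:energy} from time $1$, and locate the sets $\{z(s)\not\le\delta\}$ using
\eqref{hard} and Proposition \ref{prp:spread}. We have
$\omega^\pm_{X'}\le e^{2\lambda ct}\omega_X^\pm$ and $\omega_{X'}^\pm\le e^{\pm\lambda x}$. Since
$\beta_0\ge4\lambda c$, parts (i)--(iii) of the proposition give
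\begin{align*}
\|u(t)\|^2_{\omega^+_{X'}}&\le Ce^{\lambda(R-2ct)}+Ce^{\lambda(R+ct)},\\
\|\bar u(t)\|^2_{\omega^-_{X'}}&\le Ce^{-\lambda(L+2ct)}+Ce^{-\lambda(H+ct)},\\
\|\bar u(t)\|^2_{\omega_y}&\le Ce^{-\lambda(b_y+7ct/8)} .
\end{align*}
This proves (a)--(c). For (d), use part (iv) with $\theta=t/2$. In its first alternative, the
term $Ce^{\lambda(R+ct)}$ above gains the factor $e^{-\lambda c_*t/2}$. In the second, there is a
block of radius $\ell_0$ around some $y\ge R-C$ at a time $t_*\le1+t/2$. Since
$\|\bar u(t_*)\|_{\omega_y}\le C$, part (iii) and Lemma \ref{lem:energy}, applied from time
$t_*$, give $b_y(u(t))\ge\frac78c(t-t_*)-C$.
\end{proof}

The following drift inequality is the key estimate of the paper.

\begin{prop}\label{prp:drift}
For every large $\tau$ there are $K_1,\s_0>0$ such that the following holds. If $\s\le\s_0$,
the pair $(U(0),X)$ is admissible and $X'=X+2c\tau$, then
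\[
\E\,\cV_{X'}(U(\tau))\le\tfrac12\cV_X(U(0))+K_1 .
\]
If $X<\infty$, then also $\E A_{X'}(U(\tau))\le\frac12A_X(U(0))$.
\end{prop}

\begin{proof}
In this proof $C$ does not depend on $\tau$. The quantities $R,L,b_y,w,B,P$ refer to
$(U(0),X)$. We choose targets $R^*$ and $L^*$, and sometimes $y$ and $b^*$, such that
\begin{equation}\label{targets}
R_{X'}(u(\tau))\le R^*+C,\qquad L_{X'}(u(\tau))\ge L^*-C,\qquad b_y(u(\tau))\ge b^*-C .
\end{equation}
The default choice is $R^*=R+c\tau$ and $L^*=L+c\tau$, as allowed by Lemma \ref{lem:edges}. We
put $P^*=F_y(R^*,L^*,b^*)$ if a point $y$ is chosen, and $P^*=R^*-L^*$ otherwise.

If $w<c\tau$, the default gives $P^*\le c\tau$. For $w\ge c\tau$ we distinguish three cases.

\emph{Case 1: there is no long block, $B\le\frac14c\tau+1$.} Use Lemma \ref{lem:edges}(d). In
the first alternative, take $R^*=R+c\tau-\frac12c_*\tau$. As $c_*\ge\vartheta c$,
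\[
P^*=w-\tfrac12c_*\tau\le P-\tfrac14\vartheta c\tau+1 .
\]
In the second alternative, take the point $y$ given there and $b^*=\frac7{16}c\tau$. Then
$L^*-y\le C$, because $w\ge c\tau$. Hence
\[
P^*\le w-\tfrac7{16}\vartheta c\tau+C\le P-\tfrac3{16}\vartheta c\tau+C .
\]

In the other two cases $B>\frac14c\tau+1$. Pick $y\ge L$ with $b_y\ge B-1$, and take
$b^*=b_y+\frac78c\tau$, as allowed by Lemma \ref{lem:edges}(c).

\emph{Case 2: the block is away from the left end, $y\ge L+\frac15c\tau$.} Then
$(L^*-y)_+\le\frac45c\tau$, so
\[
P^*\le w-\vartheta\big(b_y+\tfrac78c\tau-\tfrac45c\tau\big)\le P-\tfrac3{40}\vartheta c\tau+1 .
\]

\emph{Case 3: the block meets the left end, $y<L+\frac15c\tau$.} For large $\tau$, the two sets
in the second line of \eqref{hard} overlap. Lemma \ref{lem:edges}(b) applies with
$H=y+b_y-X_0\ge L+\frac14c\tau-X_0$, so we may take $L^*=L+\frac54c\tau$. As
$\vartheta\le\frac13$,
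\[
P^*\le w-\tfrac14c\tau-\vartheta\big(b_y+\tfrac78c\tau-\tfrac54c\tau\big)\le P-\tfrac18c\tau+1 .
\]

Thus we always have $P^*\le\max\{c\tau,\ P-\frac3{40}\vartheta c\tau+C\}$. Now put
\[
\Xi=e^{-\lambda R^*}\|U(\tau)\|^2_{\omega^+_{X'}}+e^{\lambda L^*}\|\one-U(\tau)\|^2_{\omega^-_{X'}}
+e^{\lambda b^*}\|\one-U(\tau)\|^2_{\omega_y},
\]
omitting the last term if no $y$ was chosen. With $u(\tau)$ in place of $U(\tau)$, this
expression is at most $C$ by \eqref{targets}. With $U(0)$ in place of $U(\tau)$, it is at most
$Ce^{C\tau}$. Lemma \ref{lem:fin}(ii) therefore gives $\E\,\Xi\le C+C_\tau\s^2\le C$ for
$\s\le\s_0(\tau)$.

The solution $U(\tau)$ misses each target by at most $\lambda^{-1}\ln(1+\Xi)$. By \eqref{Fy},
its value of $P$ is at most $P^*+3\lambda^{-1}\ln(1+\Xi)$. Consequently
\[
\E\,\cV_{X'}(U(\tau))\le e^{\lambda P^*/3}\,\E(1+\Xi)
\le Ce^{-\lambda\vartheta c\tau/40}\,\cV_X(U(0))+Ce^{\lambda c\tau/3},
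\]
which proves the first claim. Lemmas \ref{lem:edges}(a),(b) and \ref{lem:fin}(ii) also give
$\E A_{X'}(U(\tau))\le(Ce^{-\lambda c\tau}+C_\tau\s^2)A_X(U(0))$, which proves the second.
\end{proof}

\section{Stability}\label{sec:stb}

\subsection{Contraction near the wave}

Write $d(U,\tU)=\min_\gamma\|U-T_\gamma\tU\|$. The minimum is attained, because the norm tends
to infinity with $|\gamma|$. The linear version of \eqref{gauss}, together with \eqref{gap},
gives $\|S(t)\|_{L^1\to L^2}\le C(1+t^{-1/2})$.

\begin{lem}\label{lem:contr}
Let $\tau$ be large, and let $\eta_0$ and $\s$ be small, depending on $\tau$. Let $U$ and $\tU$
be solutions driven by the same noise, with $\cD(U(0)),\cD(\tU(0))\le\eta_0$ and
$\|U(0)-\tU(0)\|=d(U(0),\tU(0))=:d_0$. Then
\[
\E\,d(U(\tau),\tU(\tau))^2\le\tfrac14d_0^2 .
\]
In particular, deterministic solutions with $\cD(u(0))\le\eta_0$ satisfy
$\cD(u(\tau))\le\frac12\cD(u(0))$.
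\end{lem}

\begin{proof}
We have $d_0\le2\eta_0$, so after a translation both initial conditions are within $3\eta_0$ of
$\Phi$. Put $v=T_{-ct}U-\Phi$, $\tilde v=T_{-ct}\tU-\Phi$ and $Z=v-\tilde v$. In the mild
formula for $Z$ based on $S(t)$, the nonlinear term satisfies
\[
\|f(\Phi+v)-f(\Phi+\tilde v)-Df(\Phi)Z\|_{L^1}\le C(\|v\|+\|\tilde v\|)\|Z\| .
\]
The terms with $g$ and $h$ are Lipschitz and carry a factor $\s$. By Lemma
\ref{lem:fin}(i),(iv) with $p=4$,
\[
\E\|Z(\tau)-S(\tau)Z(0)\|^2\le C_\tau(\eta_0+\s)^2d_0^2 .
\]
Put $a=\ip{Z(0),\psi}$, so $|a|\le Cd_0$. By \eqref{gap},
$\|S(\tau)Z(0)-a\Phi'\|\le Ce^{-\beta\tau}d_0$. Moreover,
\[
\|T_{-a}(\Phi+\tilde v(\tau))-(\Phi+\tilde v(\tau))-a\Phi'\|\le Ca^2+|a|\,\|\tilde v(\tau)\|_{H^1}.
\]
Using Lemma \ref{lem:fin}(iv) for the last norm, we find
\[
\big(\E\|U(\tau)-T_{-a}\tU(\tau)\|^2\big)^{1/2}\le\big(Ce^{-\beta\tau}+C_\tau(\eta_0+\s)\big)d_0 .
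\]
This proves the first claim. For the second, take $\s=0$ and let $\tU$ be a wave.
\end{proof}

\subsection{Time spent away from the wave}

Fix $\tau$ as in Proposition \ref{prp:drift} and Lemma \ref{lem:contr}. From here on, constants
may depend on $\tau$. For an admissible pair $(U(0),X)$, write
\[
U_j=U(j\tau),\qquad \cD_j=\cD(U_j),\qquad X_j=X+2cj\tau,
\]
and let $\cF_j$ be the $\s$-algebra at time $j\tau$. Let $\xi_j$ be the supremum over
$[j\tau,(j+1)\tau]$ of the $L^2$-distance between $U$ and the deterministic solution that starts
from $U_j$. Let $\zeta$ be the first $j$ for which $(U_j,X_j)$ is not admissible, and put
\[
\cV_j=\cV_{X_j}(U_j)1_{\zeta>j},\qquad I_j=1_{\{\zeta>j,\ \cD_j>\eta_0\}} .
\]
If $X=\infty$, then $\zeta=\infty$ almost surely. Proposition \ref{prp:drift} and Markov's
inequality give
\begin{equation}\label{driftk}
\E[\cV_{j+k}\mid\cF_j]\le2^{-k}\cV_j+2K_1,\qquad
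\Pb(\zeta=j)\le C2^{-j}A_X(U(0))\quad(X<\infty).
\end{equation}

\begin{lem}\label{lem:count}
For every $\eta_0,\e\in(0,1)$ there is $k\in\mathbb N$ such that, for small $\s$ and all $j$
and $l$,
\[
\E\,2^{(I_j+\dots+I_{j+l-1})/k}\le C(1+\e)^{l/k}\,\cV_0 .
\]
\end{lem}

\begin{proof}
First consider admissible pairs with $\cV_X(U)\le W$, for a fixed $W$. We claim that
$\cD(u(t))\to0$ uniformly over these pairs. Their width is bounded, by \eqref{PW}. By
\eqref{hard} and Proposition \ref{prp:spread}(v), $u(t)$ becomes uniformly close to a translate
of $\Phi$ located within a bounded distance of $R+ct$. Lemma \ref{lem:edges}(a),(b) give, for
every $\Lambda>0$,
\[
\int_{R+ct+\Lambda}^\infty|u(t)|^2+\int_{-\infty}^{L+ct-\Lambda}|\bar u(t)|^2
\le C(e^{-\lambda\Lambda}+e^{-\lambda ct}).
\]
These two facts prove the claim.

Put $\e_1=\e/(4K_1)$ and $W=4/\e_1$. Choose $k\ge2$ such that $\cD(u(k\tau))\le\eta_0/2$ for all
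these pairs. For small $\s$, Lemma \ref{lem:fin}(iii) on $[0,k\tau]$ then gives
\[
\E[I_{j+k}\mid\cF_j]\le\e/2+\cV_j/W .
\]
By this and \eqref{driftk}, the process $\cW_j=1+I_j+\e_1\cV_j$ satisfies
\[
\E[\cW_{j+k}\mid\cF_j]\le1+\e+\tfrac12\e_1\cV_j\le(1+\e)2^{-I_j}\cW_j .
\]
Iteration gives
$\E\,2^{I_j+I_{j+k}+\dots+I_{j+(i-1)k}}\le(1+\e)^i\,\E\cW_j\le C(1+\e)^i\cV_0$. H\"older's
inequality over the $k$ residue classes completes the proof.
\end{proof}

We fix the remaining parameters in the following order. Take $\eta_0$ small, as required by
Lemma \ref{lem:contr} and by Step 1 below. Let $\Lambda_0\ge4$ be such that Lemma
\ref{lem:fin}(i) holds for $p=2$ with constant $\Lambda_0/4$. Take $\e$ with
$(1+\e)^{\log_2\Lambda_0}\le\frac32$. Then take $k$ from Lemma \ref{lem:count}, and finally
$\delta_\s$.

\subsection{Proof of Theorem \ref{thm:stb}}

Since $|D\chi(u)|=6u_1(1-u_1)$, the Cauchy--Schwarz inequality gives
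\begin{equation}\label{Glip}
|\Gamma(U)-\Gamma(\tU)|\le C\big(1+\cD(\tU)+\|U-\tU\|\big)\|U-\tU\| .
\end{equation}
Taking for $\tU$ a nearest translate of $\Phi$, we get $\cD(U)\le\|V\|\le C(\cD(U)+\cD(U)^2)$.
It thus suffices to estimate $\cD$. Let $T_{\gamma_j}\Phi$ be a translate nearest to $U_j$. We
may assume $\gamma_0=0$ and $\cD_0\le\eta_0$. By Lemma \ref{lem:fin}(i) with $\s=0$ and Lemma
\ref{lem:contr},
\begin{gather}
\|U(j\tau+s)-T_{\gamma_j+cs}\Phi\|\le C\cD_j+\xi_j\qquad(0\le s\le\tau),\label{step1}\\
\cD_{j+1}\le\tfrac12\cD_j+\xi_j\qquad\text{if }\cD_j\le\eta_0 .\label{step2}
\end{gather}
Put $l=\lceil\s^{-2}\rceil$.

\paragraph{Step 1: Admissibility.}
We have $A_X(U)\le2A_X(T_\gamma\Phi)+4\|U-T_\gamma\Phi\|^2$. So for small $\eta_0$ there is $X_*$
such that $(U,X)$ is admissible whenever $\|U-T_\gamma\Phi\|\le\eta_0$ and
$X\ge X_*+|\gamma|$. Take $X=X_*$. Then $\cV_0\le C$.

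Suppose that $\cD_j\le\eta_0$ and $\xi_j\le\eta_0/2$. Then $\cD_{j+1}\le\eta_0$ and
$\|T_{\gamma_{j+1}}\Phi-T_{\gamma_j+c\tau}\Phi\|\le C\eta_0$. For small $\eta_0$ this forces
$|\gamma_{j+1}-\gamma_j|\le2c\tau$. By induction, $\zeta\le l$ is only possible if
$\cD_j\le\eta_0$ and $\xi_j>\eta_0/2$ for some $j<l$. Lemma \ref{lem:fin}(iii) and
\eqref{driftk} give
\[
\Pb(\zeta<\infty)\le Cle^{-\kappa/\s^2}+C2^{-l}\le Ce^{-\kappa/\s^2}.
\]

\paragraph{Step 2: Large deviations from the wave.}
Suppose that $\cD_j>\eta_0$ and $\zeta=\infty$. Either $j\ge l$ and
$I_{j-l+1}=\dots=I_j=1$, or $\cD_i\le\eta_0<\cD_{i+1}$ for one of the last $l$ indices $i$. By
Lemma \ref{lem:count}, the first event has probability at most $C((1+\e)/2)^{l/k}$. The second
requires $\xi_i>\eta_0/2$. Hence
\begin{equation}\label{far}
\sup_j\Pb(\cD_j>\eta_0)\le Ce^{-\kappa/\s^2}.
\end{equation}

\paragraph{Step 3: Gaussian tails.}
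Let $m_j=\E\exp\big(\kappa_1(\cD_j\wedge\eta_0)^2/\s^2\big)$ with $\kappa_1$ small. If
$\cD_j\le\eta_0$, then \eqref{step2} gives
$(\cD_{j+1}\wedge\eta_0)^2\le\frac12\cD_j^2+2(\xi_j\wedge1)^2$. By Lemma \ref{lem:fin}(iii),
Jensen's inequality and \eqref{far}, we get $m_{j+1}\le2m_j^{1/2}+C$. So $m_j\le Cm_0$, and
\begin{equation}\label{tail}
\Pb(\cD_j>r)\le Ce^{-\kappa_1(r^2-\cD_0^2)/\s^2}\qquad(0<r<\eta_0).
\end{equation}
By \eqref{step1}, the event that $\|V\|$ exceeds $\eta$ during step $j$ requires
$\cD_j>\eta/C$, or else $\cD_j\le\eta_0$ and $\xi_j>\eta/C$. If $\cD_0\le\eta/(2C)$, both have
probability at most $Ce^{-\kappa\eta^2/\s^2}$. Summing over the at most $T/\tau+2$ steps that
meet $[t,t+T]$ proves the theorem.\qed

\medskip
For $U(0)=\Phi$ we may also take $X=\infty$. Then \eqref{PW} and \eqref{driftk} bound all
moments of $\cD_j$, uniformly in $j$. With \eqref{far}, \eqref{tail} and Lemma
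\ref{lem:fin}(iii), this gives
\begin{equation}\label{moments}
\sup_j\E\big[\cD_j^p+\xi_j^p\big]\le C_p\s^p\qquad\text{if }U(0)=\Phi .
\end{equation}

\section{The limiting wave}\label{sec:lim}

The function $d$ is a complete separable metric on the space of translation classes $[U]$,
$U\in\cU$. By \eqref{Glip}, the map $[U]\mapsto T_{-\Gamma(U)}U-\Phi$ is a homeomorphism onto
$\cU_0$. We may therefore work with the process $[U(t)]$, which is Feller by Lemma
\ref{lem:fin}(i). The function $\cV_\infty$ is translation invariant.

We couple two solutions as follows. At time $j\tau$, let $\theta_j$ be the smallest minimiser
of $\|U_j-T_\theta\tU_j\|$. During step $j$, drive $\tU$ by the increments of $W^Q$ translated
by $-\theta_j$. Then $\tU$ is a solution of \eqref{spde} for a $Q$-Wiener process, while $U$ and
$T_{\theta_j}\tU$ share their noise during step $j$. Put
\[
d_j=d(U_j,\tU_j),\qquad d_j^*=\sup_{j\tau\le t\le(j+1)\tau}\|U(t)-T_{\theta_j}\tU(t)\| .
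\]

\begin{prop}\label{prp:couple}
Let $(U(0),X)$ and $(\tU(0),\infty)$ be admissible, and let $\s\le\delta_\s$. Then
\[
\E\big[(d_j^*)^2;\,\zeta>j\big]\le C(\cV_0\widetilde\cV_0)^{1/2}e^{-\kappa j}.
\]
\end{prop}

\begin{proof}
Let $N_j=\sum_{i<j}\max\{I_i,\tilde I_i\}$. By Lemmas \ref{lem:contr} and \ref{lem:fin}(i),
\[
4^j\Lambda_0^{-N_j}d_j^2\,1_{\zeta>j}
\]
is a supermartingale. Define $a\in(0,1)$ by $\Lambda_0^{a/(2-a)}=2^{1/(2k)}$. H\"older's
inequality, the Cauchy--Schwarz inequality and Lemma \ref{lem:count} give
\begin{align*}
\E[d_j^a;\zeta>j]&\le d_0^a\,2^{-aj}\big(\E\,2^{N_j/(2k)}\big)^{1-a/2}\\
&\le Cd_0^a(\cV_0\widetilde\cV_0)^{1/2}\,2^{-aj}(1+\e)^{aj\log_2\Lambda_0}
\le Cd_0^a(\cV_0\widetilde\cV_0)^{1/2}(\tfrac34)^{aj}.
\end{align*}
Since $d_j\le\cD_j+\widetilde\cD_j$, the bounds \eqref{PW} and \eqref{driftk} give
$\E[d_j^p;\zeta>j]\le C_p(\cV_0\widetilde\cV_0)^{1/8}$ for all $p$ and $j$. The claim follows by
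interpolating between the exponents $a$ and $(8-a)/3$, with weights $\frac14$ and $\frac34$,
and then applying Lemma \ref{lem:fin}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
\emph{Existence.} Apply Proposition \ref{prp:couple} with $U(0)=\Phi$ and $X=\infty$, and with
$\tU(0)$ an independent copy of $U(\tau)$. It shows that the laws of $[U_j]$ form a Cauchy
sequence in the Wasserstein metric. Their limit $\mu_\s$ is invariant for the time-$\tau$
chain.

For $X=\infty$, the width $w$ is lower semicontinuous by Fatou's lemma. Also
$\sup_j\E e^{\lambda w(U_j)/6}<\infty$, by \eqref{PW} and \eqref{driftk}. Hence
$\cV_\infty<\infty$ holds $\mu_\s$-almost everywhere. Invariance and \eqref{driftk} give
\[
\int(\cV_\infty\wedge N)\,d\mu_\s\le\int\big((2^{-j}\cV_\infty+2K_1)\wedge N\big)\,d\mu_\s .
\]
Letting first $j$ and then $N$ tend to infinity, we get $\int\cV_\infty\,d\mu_\s\le2K_1$. The
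bound on $\int\|V\|^2d\mu_\s$ follows from \eqref{moments} and Fatou's lemma.

\emph{Convergence and uniqueness.} Let $U(0)\in\cU$ be arbitrary, and let $[\tU(0)]$ have law
$\mu_\s$. For all large $X$, the pair $(U(0),X)$ is admissible. By Proposition
\ref{prp:couple}, $d_j^*$ decays exponentially, almost surely on $\{\zeta=\infty\}$. The
coupling does not depend on $X$, and $\Pb(\zeta<\infty)\le CA_X(U(0))\to0$ as $X\to\infty$. So
$d_j^*$ decays exponentially almost surely.

It follows that $\mu_\s$ is the only invariant measure of the time-$\tau$ chain. Its image
under the flow at any time is another such measure, so $\mu_\s$ is invariant for all times.
This proves uniqueness and (i).

\emph{Speed.} Let $\widetilde\cD_j^*$ be the supremum of $\cD(\tU)$ over step $j$. This sequence
is stationary and has all moments, by \eqref{PW}, \eqref{step1} and Lemma \ref{lem:fin}(iii).
By \eqref{Glip}, the increments of $\Gamma(U)$ and $\Gamma(\tU)$ within step $j$ differ by at
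most
\begin{equation}\label{incr}
C(1+\widetilde\cD_j^*+d_j^*)\,d_j^* .
\end{equation}
These terms are almost surely summable. So $\Gamma(U(t))-\Gamma(\tU(t))$ is almost surely
bounded, and it suffices to prove (ii) and (iii) for $\tU$.

By \eqref{Glip} and \eqref{step1}, the oscillation of $\Gamma(\tU)$ over step $j$ is a
stationary sequence with all moments. It is therefore $o(\sqrt j)$ almost surely, and we only
need to consider the increments $\widetilde\Delta_j=\Gamma(\tU_{j+1})-\Gamma(\tU_j)$. The chain
$([\tU_{j+1}],\widetilde\Delta_j)$ is stationary. It is ergodic, because its invariant measure
is unique. Birkhoff's theorem gives (ii), with $\clim=\tau^{-1}\E\widetilde\Delta_0$.

\emph{Fluctuations.} Let $\Delta_j=\Gamma(U_{j+1})-\Gamma(U_j)$. If $(U,\infty)$ is admissible,
then \eqref{incr}, Proposition \ref{prp:couple} and the Cauchy--Schwarz inequality give
\begin{equation}\label{mean}
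|\E_U\Delta_j-\clim\tau|\le C\,\cV_\infty(U)^{1/2}e^{-\kappa j},
\end{equation}
with constants that do not depend on $\s$. So
$\Psi(U)=\sum_{j\ge0}(\E_U\Delta_j-\clim\tau)$ belongs to $L^2(\mu_\s)$. The variables
\[
\widetilde\Delta_j-\clim\tau+\Psi(\tU_{j+1})-\Psi(\tU_j)
\]
are stationary, ergodic and square integrable martingale differences. Such sequences satisfy
the central limit theorem \cite{Bil}. The terms with $\Psi$ telescope, and (iii) follows.
\end{proof}

\section{Expansion of the speed}\label{sec:exp}

We now prove Theorem \ref{thm:exp}. Take $U(0)=\Phi$ and put $v(t)=T_{-ct}U(t)-\Phi$. After a
translation of the noise,
\begin{equation}\label{mild}
v(t)=\int_0^tS(t-s)\big[\mathcal N(v)+\s^2h(\Phi+v)\big]ds+\s\int_0^tS(t-s)g(\Phi+v)\,dW_s^Q,
\end{equation}
where $\mathcal N(v)=f(\Phi+v)-f(\Phi)-Df(\Phi)v$. We write $\|\cdot\|_r$ for the norm of
$L^r(\Omega\times\R)$, with $2\le r<\infty$. The letter $M$ denotes exponents that do not depend
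on $\s$ or $t$.

\paragraph{Step 1: Linear bounds.}
The semigroup $S(t)$ preserves positivity. With $p$ and $K'$ as in the proof of Lemma
\ref{lem:bar}, the function $e^{-\beta_1t}p-K'(1-e^{-\beta_1t})\Phi'$ is a supersolution of
$z_t=\cL z$. So $S(t)$ is uniformly bounded on $L^\infty$. By \eqref{gap} and interpolation, it
is uniformly bounded on $L^r$. Also $\|S(t)\|_{L^1\to L^r}\le C(1+t^{-1/2})$.

Positivity, Minkowski's inequality and \eqref{cov} give
$(\sum_k|S(t)[z\phi_k]|^2)^{1/2}\le C\,|S(t)[|z|\one]|$ pointwise. The Burkholder--Davis--Gundy
inequality at each $x$ then yields
\begin{equation}\label{bdg}
\Big\|\int_0^tS(t-s)z(s)\,dW^Q_s\Big\|_r\le C_r\sqrt t\,\sup_{s\le t}\|z(s)\|_r .
\end{equation}

\paragraph{Step 2: Expansion at finite time.}
By \eqref{step1}, we have $\|v(t)\|\le\|v(j\tau)\|+C\cD_j+\xi_j$ during step $j$. So
\eqref{moments} gives $\E\|v(t)\|^p\le C_p\s^p(1+t)^p$. As $v$ is bounded pointwise, this also
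gives $\|v(t)\|_r\le C(1+t)$. Insert these bounds and $\|\mathcal N(v)\|_{L^1}\le C\|v\|^2$ into
\eqref{mild}. The result is $\|v(t)\|_r\le C\s(1+t)^M$ for each $r$.

Define $v_1,v_2,\dots$ by substituting the formal series $\sum_i\s^iv_i$ into \eqref{mild} and
matching powers of $\s$. The right-hand side for $v_i$ is polynomial in $v_1,\dots,v_{i-1}$. By
\eqref{bdg} and H\"older's inequality, $\|v_i(t)\|_r\le C(1+t)^M$. We claim that
$z_N=v-\sum_{i\le N}\s^iv_i$ satisfies
\[
\|z_N(t)\|_r\le C\s^{N+1}(1+t)^M\qquad\text{for every }r .
\]
The case $N=0$ was just proved. For the induction step, expand the nonlinearities in
\eqref{mild} by Taylor's formula and substitute $v=\sum_{i<N}\s^iv_i+z_{N-1}$. Every
occurrence of $z_{N-1}$ is multiplied by a further factor that is $O(\s(1+t)^M)$. So the
forcing terms in the equation for $z_N$ are $O(\s^{N+1}(1+t)^M)$ in every $L^r$, and Step 1
gives the claim.

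Now $\Gamma(t)-ct=\int[\chi(\Phi+v)-\chi(\Phi)]\,dx$, where $\chi$ is a cubic polynomial and
$D\chi(\Phi)\in L^2$. Hence
\begin{equation}\label{EG}
\E\,\Gamma(t)=ct+\sum_{i=1}^N\s^i\Gamma_i(t)+O\big(\s^{N+1}(1+t)^M\big),
\end{equation}
with functions $\Gamma_i$ that do not depend on $\s$ or $N$. Replacing $W^Q$ by $-W^Q$
multiplies $v_i$ by $(-1)^i$. Therefore $\Gamma_i=0$ for odd $i$.

\paragraph{Step 3: Passage to the limit.}
Put $c^{(i)}_j=\tau^{-1}[\Gamma_i((j+1)\tau)-\Gamma_i(j\tau)]$. By \eqref{mean} and \eqref{EG},
\begin{equation}\label{cj}
\clim=c+\sum_{i=1}^N\s^ic_j^{(i)}+O\big(\s^{N+1}j^M+e^{-\kappa j}\big)\qquad(j\ge1).
\end{equation}
Let $\s_j=e^{-\kappa j/(N+1)}$, which is at most $\delta_\s$ for large $j$. Subtracting
\eqref{cj} for $j$ and $j+1$ shows that the polynomial $\sum_i\s^i(c^{(i)}_{j+1}-c^{(i)}_j)$ is
$O(j^M\s_j^{N+1})$ on $(0,\s_j]$. All norms on polynomials of degree at most $N$ are
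equivalent, so
\[
|c^{(i)}_{j+1}-c^{(i)}_j|\le Cj^M\s_j^{N+1-i}.
\]
Thus $c_j^{(i)}$ converges to a limit $c^{(i)}$, with an error of the same order. Choosing $j$
with $\s_{j+1}<\s\le\s_j$ in \eqref{cj}, we obtain
\[
\clim=c+\sum_{i\le N}c^{(i)}\s^i+O\big(\s^{N+1}|\ln\s|^M\big).
\]
Since $N$ is arbitrary and the odd coefficients vanish, the expansion follows.

\paragraph{Step 4: The quadratic coefficient.}
We have $c^{(2)}=\lim_{t\to\infty}\Gamma_2(t)/t$. Write $f''=D^2f(\Phi)$. Since
$S(s)g_0\phi_k=a_k\Phi'+S(s)J_k$, the It\^o isometry and \eqref{gap} give
\[
\E\,v_1(t)\otimes v_1(t)=At\,\Phi'\otimes\Phi'+\mathcal B+O(e^{-\beta t})\quad\text{in }L^1,
\]
where
\[
\mathcal B=\sum_k\int_0^\infty\big[a_k\Phi'\otimes S(s)J_k+a_kS(s)J_k\otimes\Phi'
+S(s)J_k\otimes S(s)J_k\big]ds .
\]
The mean of $v_2$ solves
$\partial_t\E v_2=\cL\,\E v_2+\frac12f''[\E\,v_1\otimes v_1]+h(\Phi)$. Using
$\cL\Phi''=-f''[\Phi',\Phi']$ and \eqref{gap}, we find that in $L^2$
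\[
\E v_2(t)=\tfrac12At\,\Phi''+t\ip{F,\psi}\Phi'+O(1),\qquad
F=\tfrac12f''[\mathcal B]+h(\Phi)-\tfrac12A\Phi'' .
\]
Consequently
\[
\Gamma_2(t)=\tfrac12At\int(\chi\circ\Phi)''dx+t\ip{F,\psi}\int(\chi\circ\Phi)'dx+O(1)
=-t\ip{F,\psi}+O(1).
\]
Differentiating $\cL^*\psi=0$ gives $\ip{f''[\Phi',z],\psi}=-\ip{\cL z,\psi'}$ for $z\in H^2$.
So the mixed terms of $\mathcal B$ contribute to $\ip{F,\psi}$ the amount
\[
-\sum_ka_k\int_0^\infty\ip{\cL S(s)J_k,\psi'}\,ds=\sum_ka_k\ip{J_k,\psi'}
=\ip{g_0Qg_0^T\psi,\psi'}+A\ip{\Phi'',\psi}.
\]
Substituting this into $c^{(2)}=-\ip{F,\psi}$ gives \eqref{c2}.\qed

\appendix
\section{Estimates}\label{app}

By \eqref{cov}, every matrix-valued $z$ satisfies
$\sum_k\|z\phi_k\|^2_\omega\le C\|z\|_\omega^2$, for any weight. Extend $f,g,h$ to $\R^n$ by
composing them with the nearest-point projection onto $I$. The extended equation has globally
Lipschitz coefficients. It therefore has a unique solution with continuous paths in
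$\Phi+L^2$, which is both mild and variational \cite{DZ}.

To see that $\cU$ is invariant, take a convex $C^2$ function $\varphi$ with bounded second
derivative that vanishes exactly on $[0,1]$. Where $U_i\notin[0,1]$, the coefficients $h_i$ and
$g_{ij}$ vanish. There we also have $\varphi'(U_i)f_i\le0$, by (HCo) and $f(0)=f(\one)=0$.
It\^o's formula shows that $\int\varphi(U_i)\,dx$ is non-increasing, so it remains zero.

\begin{lem}\label{lem:fin}
Fix $\tau>0$ and $p\ge2$, and let $0\le\s\le1$. Let $U$ and $\tU$ be solutions in $\cU$ driven
by the same noise. Let $u$ be the deterministic solution with $u(0)=U(0)$, and put
$\xi=\sup_{t\le\tau}\|U(t)-u(t)\|$. With constants that depend on $\tau$ and $p$:
\begin{itemize}
\item[(i)] $\E\sup_{t\le\tau}\|U(t)-\tU(t)\|^p\le C\|U(0)-\tU(0)\|^p$.
\item[(ii)] For every $1$-weight $\omega$,
$\E\|U(\tau)-u(\tau)\|_\omega^2\le C\s^2\min\{\|U(0)\|_\omega^2,\|\one-U(0)\|_\omega^2\}$.
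\item[(iii)] $\E\,\xi^p\le C\s^p(1+\cD(U(0)))^p$. If $\cD(U(0))\le1$ and $\s>0$, then
$\E\,e^{\kappa(\xi\wedge1)^2/\s^2}\le2$.
\item[(iv)] If $r=\|U(0)-\Phi\|\le1$, then $z(t)=U(t)-T_{ct}\Phi$ satisfies
\[
\E\sup_{t\le\tau}\|z(t)\|^p\le C(r+\s)^p,\qquad \E\|z(\tau)\|_{H^1}^2\le C(r+\s)^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $|g(u)|+|h(u)|\le C\min\{|u|,|\one-u|\}$, and hence
$\|g(U)\|+\|h(U)\|\le C(1+\cD(U))$. Part (i) and the first bounds in (iii) and (iv) follow from
It\^o's formula for the squared $L^2$-norm, the Burkholder--Davis--Gundy inequality and
Gronwall's inequality.

For (ii), note that the heat semigroup is bounded on the weighted space for $t\le\tau$,
uniformly in $\omega$. The mild formula and the It\^o isometry give
$\E\|U(t)\|^2_\omega\le C\|U(0)\|_\omega^2$, and likewise for $\one-U$. Applying the same
argument to $U-u$ gives (ii).

For the second bound in (iii), stop $Z=U-u$ when $\|Z\|$ reaches $1$. Until then,
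\[
d\|Z\|^2\le C(\|Z\|^2+\s^2)\,dt+dM,\qquad d\ip{M}\le C\s^2\|Z\|^2dt,
\]
with a martingale $M$. For large $C'$, the process $\exp(\s^{-2}e^{-C't}\|Z\|^2-C't)$ is
therefore a supermartingale. The maximal inequality gives
$\Pb(\xi\ge a)\le Ce^{-\kappa a^2/\s^2}$ for $a\le1$. The claim follows after reducing $\kappa$.

It remains to prove the $H^1$-bound. Put $\nu=\frac18$, and use the norm
\[
\|z\|_{H^\nu}^2=\|z\|^2+\int_{|a|\le1}|a|^{-1-2\nu}\|T_az-z\|^2da .
\]
Since $q\in H^1$, \eqref{cov} gives $\sum_k|\phi_k(x)-\phi_k(x-a)|^2\le C|a|^{1/2}$. As $g$ is
Lipschitz, it follows that
\[
\textstyle\sum_k\|g(U)\phi_k\|^2_{H^\nu}\le C\|g(U)\|_{H^\nu}^2\le C(1+\|z\|_{H^\nu}^2).
\]
For $t\le\tau$, the heat semigroup gains $b$ derivatives at the cost $Ct^{-b/2}$. In the mild
formula for $z$, the drift is bounded in $L^2$ by $C(\|z\|+\s^2)$. Taking $b=\nu$ gives
$\E\|z(t)\|^2_{H^\nu}\le Ct^{-\nu}$. Taking $b=1$ for the initial and drift terms, and $b=1-\nu$
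for the stochastic term, we obtain
\[
\E\|z(\tau)\|_{H^1}^2\le C(r+\s)^2+C\s^2\int_0^\tau(\tau-s)^{\nu-1}s^{-\nu}ds\le C(r+\s)^2 .\qedhere
\]
\end{proof}

\end{document}
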